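\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=30truemm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\varepsilon}
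\newcommand{\I}{\sqrt{-1}}
\newcommand{\tl}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pair}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[Spherical Functions and Completely Bounded Multipliers]
{Spherical Functions and Completely Bounded Multipliers of $p$-adic General Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all spherical functions on $\GL_n(F)$ that are completely bounded
Fourier multipliers, for every $n$ and every non-archimedean local field $F$.
The case of $\PGL_2$ is due to Haagerup, Steenstrup and Szwarc.
In general the answer consists of an open tube, roughly half as wide as the tube of
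bounded spherical functions, together with explicit degenerate families.
The same tube describes the generic representations whose matrix coefficients are
completely bounded multipliers.
We also show that on any semisimple group over $F$, a function in $L^p$ with $p<4$
is such a multiplier as soon as it is bi-invariant under an open subgroup.
The exponent $4$ is optimal for $\PGL_n(F)$ with $n \geq 3$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
A continuous function $\varphi$ on a locally compact group is a
\emph{Herz--Schur multiplier} if $\varphi(x^{-1}y) = (w(y),v(x))$
for bounded maps $v,w$ from the group to a Hilbert space.
By Bo\.zejko--Fendler \cite{BF}, these functions are the
completely bounded multipliers of the Fourier algebra.
They are the basic tool in the study of:
\begin{itemize}
\item
weak amenability of groups of rank one, see \cite{DH}, \cite{CH};
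\item
the failure of approximation properties in higher rank, see \cite{Ha}, \cite{LS};
\item
uniformly bounded representations, see \cite{DH}, \cite{Se}.
\end{itemize}

On a reductive group over a local field, the first functions to examine are the
spherical functions. They fall into three nested classes
\[
\{\text{positive definite}\} \subset \{\text{Herz--Schur}\} \subset \{\text{bounded}\}.
\]
For $\GL_n$ over a non-archimedean local field $F$,
the smallest class was found by Tadi\'c \cite{Ta},
and the largest by Macdonald \cite{Ma}.
In this paper we find the middle one.

\subsection{Context}
In rank one the answer is known.
De Canni\`ere--Haagerup \cite{DH} and Cowling--Haagerup \cite{CH} showed, for simple Lie groups
of rank one, that every parameter in the interior of the strip of boundedness gives a Herz--Schur multiplier.
Steenstrup \cite{Se} showed that on the boundary only the constant function does.
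Haagerup--Steenstrup--Szwarc \cite[Theorem 5.8]{HSS}
obtained the corresponding classification for $\PGL_2(\mathbb{Q}_p)$,
together with the exact norms. Theirs is the closest earlier result to ours.
It has since been extended to radial multipliers on products of trees \cite{Ve},
and to multipliers on the Schatten classes of trees \cite{GPPW}.

For simple groups of higher rank there were two kinds of partial information.
Unitary and uniformly bounded representations,
such as those constructed for complex groups by Kunze--Stein \cite{KS} and Stein \cite{St},
supply examples.
The estimates of Lafforgue \cite{La} and Lafforgue--de la Salle \cite{LS}
force a definite exponential decay, and hence exclude parameters close to that of the trivial representation.
To our knowledge, the literature contains no classification for any simple group of rank at least two.

\subsection{Results, proofs and organization}
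There are three main theorems.
Their precise statements are in Section \ref{sec.main}.

\subsubsection{Main Theorem 1}
Theorem \ref{main1} is a sufficient condition, valid for every semisimple group $G$ over $F$.
It bounds the Herz--Schur norm of the characteristic function of a double coset
by about the fourth root of its volume, with an additional saving read off from the root system.

On a tree, one fixes an end and factors the relation ``$x$ and $y$ are at distance $m$''
through the point of $[x,y]$ nearest to that end; see \cite{BP}, \cite{HSS}, and \cite{Oz} for hyperbolic groups.
In a building the segment is replaced by a box.
In Section \ref{sec.upper} we show that the increments of a Busemann function are monotone on this box.
A stopping rule then selects an intermediate point, for which there are few choices from either side.

\subsubsection{Main Theorem 2}
Theorem \ref{main2} says that this condition is also necessary
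for generic representations of $\PGL_n(F)$.
In terms of the Langlands exponents $\lambda_1 \geq \dots \geq \lambda_n$, it reads
\[
\lambda_1+\dots+\lambda_k < \frac12 \left\lceil \frac{k(n-k)}{2} \right\rceil,
\quad 0<k<n.
\]
The proof is in Section \ref{sec.lower}.
As in \cite{CH}, \cite{Ha} and \cite{La}, we work inside an amenable subgroup of Heisenberg type.
We test with characters of congruence subgroups attached to nilpotent elements,
a device familiar from M{\oe}glin--Waldspurger \cite{MW}.
This produces a contraction on a Hilbert space whose powers compute a matrix coefficient.
The strictness of the inequalities comes from the mean ergodic theorem,
applied to a coefficient which vanishes far out in one direction.

\subsubsection{Main Theorem 3}
Theorem \ref{main3} is the classification.
A non-generic spherical function can be a Herz--Schur multiplier
even though it violates the inequalities above.
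For instance, let $m>r$, and let $\tau$ be a spherical representation of $\GL_r(F)$
with parameter in the interior of the tube of boundedness.
Then the spherical function of $\one_{\GL_m} \times \tau$ is always a Herz--Schur multiplier,
whether or not that of $\tau$ is.

In Section \ref{sec.degenerate} we derive a system of necessary inequalities and solve it.
In Section \ref{sec.theta} we show that all the solutions occur.
There we use the theta integral of Howe \cite{Ho} and Li \cite{Li}, for the pair $(\GL_r,\GL_{m+r})$,
and the Fourier transform on a space of matrices as in \cite{St}.

\subsection{On what is not proved}
We do not compute the norms of the multipliers, and we do not treat archimedean fields.
For groups other than $\PGL_n(F)$, we do not claim that Theorem \ref{main1} is optimal.
For representations that are neither spherical nor generic, we give only a sufficient condition.

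\section{Multipliers and spherical functions}\label{sec.main}
We fix notation, list the standard facts that will be used, and formulate the results.

\subsection{Basic notation}\label{sec.notation}
Let $F$ be a non-archimedean local field of any characteristic,
with ring of integers $\oo$, uniformizer $\varpi$ and residue field of order $q$.
Let $\psi$ be a character of $F$ which is trivial on $\oo$ but not on $\varpi^{-1}\oo$.
Hilbert inner products are written $(\cdot,\cdot)$ and bilinear pairings $\pair{\cdot,\cdot}$.
Parabolic induction is normalized.

The \emph{Schur norm} of a kernel $T$ on a set is the infimum of
$\sup_x\|v(x)\| \cdot \sup_y\|w(y)\|$ over all expressions $T(x,y) = (w(y),v(x))$.
It is a complete norm which dominates the supremum norm.
It is submultiplicative for the pointwise product, and it does not increase under pull-back.
For a function $\varphi$ on a group, $\|\varphi\|_\HS$ denotes the Schur norm of $\varphi(x^{-1}y)$.
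This is invariant under left and right translations.
Hence if one nonzero coefficient of an irreducible smooth representation is a Herz--Schur multiplier,
then all of its coefficients are.
On an amenable locally compact group, every Herz--Schur multiplier is a coefficient of a
continuous unitary representation (see \cite{DH}, \cite{CH}).

\subsection{Semisimple groups}\label{sec.groups}
Let $G$ be the group of $F$-points of a connected semisimple group of $F$-rank $t \geq 1$.
Fix a maximal split torus $S$ and a minimal parabolic subgroup $P_0 = M_0N_0$ containing it.
Let $W$ be the Weyl group, and $\rho$ the half-sum of the positive roots, counted with multiplicity.
We identify the apartment of $S$ with $V = X_*(S) \otimes \R$, so that the origin $o$ is a special vertex
and $a_\mu = \mu(\varpi^{-1})$ acts as the translation by $\mu$.
Let $K$ be the stabilizer of $o$.

Choose positive multiples $\omega_1,\dots,\omega_t \in X_*(S)$ of the fundamental coweights,
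and put $\Sigma = \sum_i \Z_{\geq0}\omega_i$.
For $\mu = \sum_i \mu_i\omega_i \in \Sigma$, put $|\mu| = \sum_i\mu_i$.
We write $A \lesssim B$ if $A \leq C(1+|\mu|)^C B$ for a constant $C$ independent of $\mu$.
Let $\Xi$ be Harish-Chandra's function.

\begin{itemize}
\item[(S1)]
There is a compact set $\Omega$ with $G = \bigcup_{\mu\in\Sigma}\Omega a_\mu\Omega$.
This follows from the Cartan decomposition.
\item[(S2)]
We have $[Ka_\mu K:K] \asymp q^{2\pair{\rho,\mu}}$ and
$\Xi(a_\mu) = \Xi(a_\mu^{-1}) \lesssim q^{-\pair{\rho,\mu}}$;
see \cite[I.1, II.1]{Wa}.
\item[(S3)]
There are arbitrarily small open subgroups $J \subset K$ such that
$[Ja_\mu J:J] = q^{2\pair{\rho,\mu}}$ and, when $\vol(J)=1$,
\[
\one_{Ja_\mu J} * \one_{Ja_\nu J} = \one_{Ja_{\mu+\nu}J}, \quad \mu,\nu\in\Sigma;
\]
see \cite[1.4.4, 1.5.1, 4.1.5]{C1}.
\item[(S4)]
An irreducible smooth representation $\pi$ is a quotient of a standard module
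$\Ind_P^G(\tau\otimes\chi_\lambda)$.
Here $\tau$ is tempered, $\lambda \in V^*$ is dominant,
and $\chi_\lambda$ is the positive character with $\chi_\lambda(a_\mu) = q^{\pair{\lambda,\mu}}$.
We call $\lambda$ the \emph{Langlands exponent} of $\pi$.
Every coefficient $\varphi$ of $\pi$ satisfies
$|\varphi| \lesssim q^{\pair{\lambda-\rho,\mu}}$ on $\Omega a_\mu\Omega$.
\end{itemize}
We recall why the last estimate holds.
The coefficients of $\tau$ are dominated by the $\Xi$-function of the Levi subgroup \cite{CHH}.
So $\varphi$ is dominated by the spherical function with parameter $\lambda$,
whose value at $a_\mu$ is at most $q^{\pair{\lambda,\mu}}\Xi(a_\mu)$ by \cite[4.4.4]{BT}.

\subsection{General linear groups}\label{sec.GL}
For $\lambda\in\C^n$, let $\varphi_\lambda$ be the spherical function of
$|\cdot|^{\lambda_1}\times\dots\times|\cdot|^{\lambda_n}$.
Two parameters give the same function exactly when they agree up to permutation and
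modulo $(2\pi\I/\log q)\Z^n$. We then call them \emph{equivalent}.
Set $\rho_m = (\frac{m-1}{2},\frac{m-3}{2},\dots,-\frac{m-1}{2})$.
Adding $z\in\C$ to all coordinates gives $\rho_m+z$, the parameter of the character $|\det_m|^z$ of $\GL_m(F)$.

Let $S_k(\lambda)$ be the sum of the $k$ largest coordinates of $\re\lambda$, and put
\[
b(k) = \frac12\left\lceil\frac{k(n-k)}{2}\right\rceil, \quad 0\leq k\leq n.
\]
The second differences of $b$ lie in $\{0,-\frac12,-1\}$, so $b$ is concave.
Inside the set of $\lambda\in\C^n$ with $\sum_i\re\lambda_i=0$, we define two tubes
\begin{align*}
\BB_n &= \{\lambda \,|\, S_k(\lambda) < k(n-k)/2 \text{ for } 0<k<n\},\\
\CC_n &= \{\lambda \,|\, S_k(\lambda) < b(k) \text{ for } 0<k<n\}.
\end{align*}
The closure of $\BB_n$ parametrizes the bounded spherical functions.
The base of $\BB_n$ is the open convex hull of the orbit of the half-sum of all positive roots.
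The base of $\CC_n$ is obtained in the same way from the positive roots of odd height.

We need two results of Zelevinsky \cite[Theorems 4.2, 9.7]{Z}.
\begin{itemize}
\item[(Z1)]
Every $\varphi_\lambda$ is a coefficient of an irreducible representation of the form
$|\det_{n_1}|^{z_1}\times\dots\times|\det_{n_t}|^{z_t}$.
It is obtained by arranging $\lambda$ into pairwise unlinked segments.
\item[(Z2)]
Every irreducible generic representation is an irreducible product
$\tau_1|\det|^{s_1}\times\dots\times\tau_t|\det|^{s_t}$,
with $\tau_i$ unitary discrete series and $s_1\geq\dots\geq s_t$.
Its Langlands exponent consists of the $s_i$, each repeated according to the size of $\tau_i$.
\end{itemize}

\subsection{Main Theorem 1}
With $G$ as in Section \ref{sec.groups}, put
\[
\ep_i = \min_{w\in W}|\pair{w\rho,\omega_i}|, \quad
\ep(\mu) = \sum_{i=1}^t\mu_i\ep_i, \quad
h(\mu) = \frac{\pair{\rho,\mu}-\ep(\mu)}{2}.
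\]

\begin{thm}\label{main1}
Let $K'$ be a compact open subgroup of $G$.
\begin{enumerate}
\item
For $g\in\Omega a_\mu\Omega$, we have $\|\one_{K'gK'}\|_\HS \lesssim q^{h(\mu)}$.
\item
Let $\pi$ be an irreducible smooth representation with Langlands exponent $\lambda$.
If $2\pair{\lambda,\omega_i} < \pair{\rho,\omega_i}+\ep_i$ for all $i$,
then the coefficients of $\pi$ are Herz--Schur multipliers.
\item
If $p<4$, every $K'$-bi-invariant function in $L^p(G)$ is a Herz--Schur multiplier.
\end{enumerate}
\end{thm}

For $G=\PGL_n(F)$ and $\omega_k=(1^k,0^{n-k})$, we have
$\pair{w\rho,\omega_k}\equiv k(n-k)/2 \bmod\Z$.
Thus $\ep_k\geq\frac12$ whenever $k(n-k)$ is odd,
and the hypothesis of (2) holds if $\lambda\in\CC_n$.

\subsection{Main Theorem 2}
\begin{thm}\label{main2}
Let $\pi$ be an irreducible generic representation of $\PGL_n(F)$.
Its coefficients are Herz--Schur multipliers if and only if its Langlands exponent lies in $\CC_n$.
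\end{thm}

\begin{cor}
For $n\geq3$, there is a spherical function on $\PGL_n(F)$
which lies in $L^p$ for all $p>4$ but is not a Herz--Schur multiplier.
\end{cor}
\begin{proof}
Take an irreducible unramified principal series with $\re\lambda=\rho_n/2$.
Then $S_2(\lambda)=b(2)$, and the integrability follows from (S1), (S2) and (S4).
\end{proof}

\subsection{Main Theorem 3}
\begin{thm}\label{main3}
The spherical function $\varphi_\lambda$ on $\GL_n(F)$ is a Herz--Schur multiplier
if and only if $\lambda$ is equivalent to one of the following:
\begin{itemize}
\item[(a)]
an element of $\CC_n$;
\item[(b)]
$(\rho_m+z,\lambda')$, where $n/2<m\leq n$, $\re z=0$ and $\lambda'\in\BB_{n-m}$
(with $\lambda'$ omitted if $m=n$);
\item[(c)]
$(\rho_m+z,\rho_{n-m}+z')$, where $0<m<n$ and $\re z=\re z'=0$;
\item[(d)]
$(\rho_m+z,\rho_m+z')$, where $n=2m$ and $-\frac12<\re z=-\re z'<\frac12$.
\end{itemize}
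\end{thm}

\begin{ex}
For $n=2$, we get the open strip $\CC_2=\BB_2$ and the unitary characters, as in \cite{HSS}.
For $n=7$ and $\lambda=(\rho_4,s,0,-s)$ with $s\geq0$, the parameter never lies in $\CC_7$.
Nevertheless $\varphi_\lambda$ is a Herz--Schur multiplier precisely when $s\leq1$ or $s=5/2$.
\end{ex}

\section{Schur norms of double cosets}\label{sec.upper}
Here we establish Theorem \ref{main1}. The notation is that of Section \ref{sec.groups}.

\subsection{A height function}
The building of $G$ equals $N_0\cdot V$, and the formula
\[
H(nv) = -\pair{\rho,v}, \quad n\in N_0,\ v\in V,
\]
defines a function $H$ on it.
Each $n\in N_0$ fixes a subray of the ray from $o$ in the direction dual to $\rho$.
So $H$ is a positive multiple of the Busemann function of this ray.
In particular, it is continuous and convex \cite[II.8.22]{BH}.
For $p\in P_0$, we have $q^{H(x)-H(px)}=\delta_{P_0}^{1/2}(p)$.
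By the Iwasawa decomposition, it follows that
\begin{equation}\label{Xi}
\int_K q^{H(g_0o)-H(g_0kgo)}\,dk = \Xi(g), \quad g_0,g\in G.
\end{equation}

\begin{lem}\label{increments}
Fix $g\in G$. For $v\in V$, put $f(v)=H(gv)$ and $D_i(v)=f(v+\omega_i)-f(v)$.
\begin{enumerate}
\item
We have $|D_i(v)|\leq\pair{\rho,\omega_i}$.
\item
If $u\in V$ is dominant, then $D_i(v+u)\geq D_i(v)$.
\item
If $D_i(v)>-\ep_i$, then $D_i(v+\omega_i)\geq\ep_i$.
\end{enumerate}
\end{lem}
\begin{proof}
For an alcove $C\subset V$, choose $n\in N_0$ with $ngC\subset V$.
On $C$, the map $ng$ agrees with an element of the normalizer of $S$ \cite[7.4.8]{BT}.
Hence the convex function $f$ is affine on each alcove, with differential in $W\rho$. This gives (1).

For (2), we may assume by continuity that $u$ is regular.
For almost all $v$, the segment $[v,v+u]$ crosses the walls one at a time.
Consider the crossing of a wall on which a positive root $\alpha$ is constant.
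Since $f$ is continuous, its differential jumps by $c\alpha$ for some $c\in\R$.
Convexity gives $c\pair{\alpha,u}\geq0$, so that $c\geq0$.
As $\pair{\alpha,\omega_i}\geq0$, we get $df_{v+u}(\omega_i)\geq df_v(\omega_i)$.
Integrating in the direction $\omega_i$ proves (2) for almost all $v$, and hence for all $v$.

For (3), the right derivative of $f$ at $v+\omega_i$ in the direction $\omega_i$
equals $\pair{w\rho,\omega_i}$ for some $w$.
By convexity, it lies between $D_i(v)$ and $D_i(v+\omega_i)$.
It exceeds $-\ep_i$ and has absolute value at least $\ep_i$. So it is at least $\ep_i$.
\end{proof}

Let $J$ be as in (S3).
For $x=gJ$ and $y=g'J$ in $G/J$, we put $H(x)=H(go)$,
and we write $x\to_\mu y$ if $g^{-1}g'\in Ja_\mu J$.

\begin{lem}\label{count}
Uniformly in $x\in G/J$ and $s\in\R$, the number of $z$ such that
$x\to_\mu z$ and $H(x)-H(z)\geq s$ is $\lesssim q^{\pair{\rho,\mu}-s}$.
The same holds with $z\to_\mu x$ in place of $x\to_\mu z$.
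\end{lem}
\begin{proof}
By \eqref{Xi} and (S2),
\[
\sum_{z\,:\,x\to_\mu z}q^{H(x)-H(z)} \leq [K:J]\,[Ka_\mu K:K]\,\Xi(a_\mu) \lesssim q^{\pair{\rho,\mu}}.
\]
For the second assertion, replace $a_\mu$ by $a_\mu^{-1}$.
\end{proof}

\subsection{The stopping rule}
\begin{prop}\label{stopping}
We have $\|\one_{Ja_\mu J}\|_\HS\lesssim q^{h(\mu)}$.
\end{prop}
\begin{proof}
Write $\nu\leq\mu$ if $\nu\in\Sigma$ and $\mu-\nu\in\Sigma$.
By (S3), we have $x\to_\mu y$ if and only if $x\to_\nu z\to_{\mu-\nu}y$ for some $z$,
and then $z=z_\nu$ is unique.
If $g$ is chosen with $x=gJ$ and $y=ga_\mu J$, then $z_\nu=ga_\nu J$ and $H(z_\nu)=f(\nu)$,
with $f$ as in Lemma \ref{increments}.
By uniqueness, the points $z_{\nu'}$ with $\nu'\leq\nu$ depend only on the pair $(x,z_\nu)$.

\begin{description}
\item[Step 1]
Let $\nu\leq\mu$ and $x\to_\nu z$.
We walk from $x$ to $z$ through the intermediate points,
taking $\nu_1$ steps in the direction $\omega_1$, then $\nu_2$ steps in the direction $\omega_2$, and so on.
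Call a step in the direction $\omega_i$ \emph{steep} if it lowers $H$ by at least $\ep_i$.
Let $A_\nu$ be the set of pairs $x\to_\nu z$ such that, for each $i$:
\begin{itemize}
\item
all steps in the direction $\omega_i$ are steep, except possibly the last;
\item
if $\nu_i<\mu_i$, then $\nu_i\geq1$ and the last step in the direction $\omega_i$ is not steep.
\end{itemize}
Given $x\to_\mu y$, these conditions on $(x,z_\nu)$ determine $\nu_1,\nu_2,\dots$ successively.
So $(x,z_\nu)\in A_\nu$ for exactly one $\nu$.

\item[Step 2]
Let $(x,z)\in A_\nu$. At most $t$ steps are not steep.
So Lemma \ref{increments} (1) gives a constant $C_0$, depending only on $G$ and the $\omega_i$, with
\[
H(x)-H(z)\geq\ep(\nu)-C_0.
\]
Suppose further that $z\to_{\mu-\nu}y$.
If $\nu_i<\mu_i$, we apply Lemma \ref{increments} (3) to the last step in the direction $\omega_i$,
and then Lemma \ref{increments} (2).
We find that $D_i\geq\ep_i$ on $\nu+\Sigma$. Therefore
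\[
H(y)-H(z)\geq\ep(\mu-\nu).
\]

\item[Step 3]
Let $B_\nu$ be the set of pairs $z\to_{\mu-\nu}y$ satisfying the last inequality.
By Steps 1 and 2, the characteristic function of the relation $x\to_\mu y$ is
\[
\sum_{\nu\leq\mu}\ \sum_{z\in G/J}\one_{A_\nu}(x,z)\,\one_{B_\nu}(z,y).
\]
The inner sum is an inner product in $\ell^2(G/J)$.
By Lemma \ref{count}, the two vectors have squared norms
$\lesssim q^{2h(\nu)}$ and $\lesssim q^{2h(\mu-\nu)}$.
There are at most $(1+|\mu|)^t$ values of $\nu$.
\end{description}
Since $h$ is linear, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Choose $J$ so small that $g_1Jg_1^{-1}$ and $g_2^{-1}Jg_2$ lie in $K'$ for all $g_1,g_2\in\Omega$.
If $g=g_1a_\mu g_2$, then $D=g_1Ja_\mu Jg_2$ is contained in $K'gK'$.
On the other hand, $K'\Omega a_\mu\Omega K'$ is covered by a bounded number of
two-sided translates of $Ja_\mu J$. Hence
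\[
\vol(K'gK')\asymp\vol(D)\asymp q^{2\pair{\rho,\mu}}.
\]
The average of $\one_D$ under $K'\times K'$ is $\vol(D)\vol(K'gK')^{-1}\one_{K'gK'}$.
So (1) follows from Proposition \ref{stopping}.

The set $\Omega a_\mu\Omega$ meets a bounded number of double cosets of $K'$.
By (1) and (S1), a $K'$-bi-invariant function $\varphi$ satisfies
\[
\|\varphi\|_\HS\leq C\sum_{\mu\in\Sigma}(1+|\mu|)^C q^{h(\mu)}\sup_{\Omega a_\mu\Omega}|\varphi|.
\]
In case (2), the series converges by (S4).
In case (3), the supremum is $O(q^{-2\pair{\rho,\mu}/p})$, and the series converges because $2/p>1/2$.
\qed

\section{An obstruction from solvable subgroups}\label{sec.lower}
From now on $G=\GL_n(F)$.
We construct a test that all Herz--Schur multipliers must pass, and deduce Theorem \ref{main2}.

\subsection{Matchings}\label{sec.matching}
Let $K_2=1+\varpi^2\M_n(\oo)$. Each $\eta\in\M_n(\oo)$ defines a character of $K_2$ by
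\[
\psi_\eta(1+\varpi^2Y)=\psi(\varpi^{-2}\tr(\eta Y)).
\]
Let $X,Y,Z\in\M_n(\oo)$, $u=1+\varpi X$ and $j=1+\varpi^2Y$.
Since $u^{-1}Yu\equiv Y+\varpi[Y,X] \bmod \varpi^2$, we have
\begin{equation}\label{conj}
\psi_{\eta+\varpi Z}(u^{-1}ju)=\psi_\eta(j)\,\psi\bigl(\varpi^{-1}\tr((Z+[X,\eta])Y)\bigr).
\end{equation}

Fix a subset $I\subset\{1,\dots,n\}$ with $k$ elements, where $0<k<n$, and put $l=n-k$.
Let $a$ be the diagonal matrix with entries $\varpi^{-1}$ on $I$ and $1$ elsewhere.
We have a grading $\M_n(F)=\g_+\oplus\g_0\oplus\g_-$, where conjugation by $a$
acts by $\varpi^{-1}$, $1$ and $\varpi$, respectively.
For a graded subspace, subscripts denote its components,
and the suffix $(\oo)$ denotes its intersection with $\M_n(\oo)$.

A \emph{matching} is a list of disjoint ordered pairs $(i_1,j_1),\dots,(i_s,j_s)$ of distinct indices,
each pair lying in $I$ or in its complement. We allow $s=0$.
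Let $\gamma$ and $\gamma'$ be the numbers of unmatched indices in $I$ and in its complement.
Set $w(i_c)=c$ and $w(j_c)=-c$, and set $w(i)=0$ for unmatched $i$.
In terms of the matrix units $E_{i,j}$, define
\[
\xi=\sum_{c=1}^sE_{j_c,i_c},\quad
\nn=\bigoplus_{w(i)>w(j)}FE_{i,j},\quad
J=1+\varpi^2\nn(\oo),\quad
r=\frac{kl-\gamma\gamma'}{2}.
\]
Then $\nn$ is a graded nilpotent associative algebra.
With $J_*=1+\varpi^2\nn_*(\oo)$, block Gauss elimination gives $J=J_+J_0J_-=J_-J_0J_+$.
The character $\psi_\xi$ is trivial on $J_\pm$.

\begin{lem}\label{perfect}
The form $\tr([X,\xi]Y)$ is a perfect pairing between $\nn_+(\oo)$ and $\nn_-(\oo)$.
Both modules have rank $r$.
\end{lem}
\begin{proof}
The matrix units of $\nn$ other than the $E_{i_c,j_c}$ are partitioned into the couples
$\{E_{i_c,j},E_{j,j_c}\}$ with $|w(j)|<c$.
The form takes the values $\pm1$ on these couples, and it vanishes on all other pairs of matrix units of $\nn$.
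The two members of a couple have opposite degrees. This proves the first assertion.
Finally, $\dim\nn_++\dim\nn_-$ counts the pairs $i\in I$, $j\notin I$ with $w(i)\neq w(j)$.
There are $kl-\gamma\gamma'$ of them.
\end{proof}

\subsection{A contraction}
\begin{prop}\label{test}
Let $\varphi$ be a Herz--Schur multiplier on $G$ such that
$\varphi(jgj')=\psi_\xi(jj')\varphi(g)$ for all $j,j'\in J$.
Suppose that $\varphi(a^m)=c\zeta^m$ for all $m\gg0$, with $c\neq0$.
Then $|\zeta|\leq q^{-r/2}$.
If moreover $\varphi(a^m)=0$ for all $m\ll0$, then $|\zeta|<q^{-r/2}$.
\end{prop}
\begin{proof}
The closed subgroup $(1+\nn)\rtimes a^\Z$ is solvable.
On it, we can write $\varphi(g)=(\Pi(g)v,v')$ for a unitary representation $\Pi$.
Let $e$ be the orthogonal projection onto the $(J,\psi_\xi)$-eigenspace, and define $e_*$ similarly for $J_*$.
Then $e=e_+e_0e_-=e_-e_0e_+$ and $\varphi(a^m)=(e\Pi(a^m)ev,v')$. Put
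\[
T=q^{r/2}\,e\Pi(a)e.
\]
Conjugation by $a$ fixes $J_0$ pointwise, shrinks $J_-$, and enlarges $J_+$ to $1+\varpi\nn_+(\oo)$. Hence
\[
TT^*=q^r\,e\Pi(a)e_+e_0e_-\Pi(a)^{-1}e
=\sum_{X\in\nn_+(\oo)/\varpi\nn_+(\oo)}e\,\Pi(1+\varpi X)\,e.
\]
If $X\not\equiv0\bmod\varpi$, then by \eqref{conj} and Lemma \ref{perfect},
$\Pi(1+\varpi X)$ carries the image of $e$ to the eigenspace of a different character of $J$.
Thus $TT^*=e$, and $T$ is a contraction.

For $m\geq1$, we have $a^mJ_-a^{-m}\subset J_-$ and $a^{-1}J_+a\subset J_+$. Hence
\[
e\Pi(a^m)\,e_-e_0e_+\,\Pi(a)e=e\Pi(a^{m+1})e.
\]
It follows that
\[
q^{mr/2}\varphi(a^m)=(T^mv,v'),\quad q^{mr/2}\varphi(a^{-m})=(T^{*m}v,v').
\]
The first equation shows that $\zeta_0=q^{r/2}\zeta$ satisfies $|\zeta_0|\leq1$.
Suppose that $|\zeta_0|=1$.
By the mean ergodic theorem for contractions, the Ces\`aro means of $(\zeta_0^{-1}T)^m$
converge strongly to an orthogonal projection $Q$. Then $(Qv,v')=c$.
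Taking adjoints, the Ces\`aro means of $(\zeta_0T^*)^m$ converge weakly to $Q^*=Q$.
Since $c\neq0$, the sequence $\varphi(a^{-m})$ cannot vanish for all large $m$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
We need one consequence of the Kirillov model.

\begin{lem}\label{kirillov}
Let $\sigma$ be an irreducible generic representation of $\GL_k(F)$.
Let $J'$ be a compact subgroup of a maximal unipotent subgroup $N$.
Then every smooth character of $J'$ occurs in $\sigma$.
\end{lem}
\begin{proof}
We may take $N$ upper triangular.
Let $P_k=\GL_{k-1}(F)\ltimes F^{k-1}$ be the mirabolic subgroup, and $\psi_N$ a non-degenerate character of $N$.
The nonzero characters of $F^{k-1}$ form a single conull orbit, with stabilizer $P_{k-1}\ltimes F^{k-1}$.
By the Fourier transform on $F^{k-1}$ and induction on $k$,
the regular representation of $P_k$ is therefore a multiple of $L^2(N\backslash P_k,\psi_N)$.
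So the projection attached to a character of $J'$ is nonzero on this Hilbert space.
It is then nonzero on the dense subspace of smooth functions with compact support modulo $N$.
This subspace embeds in $\sigma|_{P_k}$ by \cite[Section 5]{BZ}.
\end{proof}

Sufficiency in Theorem \ref{main2} is contained in Theorem \ref{main1} (2).
Conversely, suppose that the coefficients of $\pi$ are Herz--Schur multipliers, and write $\pi$ as in (Z2).
On the interval corresponding to one factor, $k\mapsto S_k(\lambda)$ is affine, whereas $b$ is concave.
If there is only one factor, then $\lambda=0$.
So it suffices to prove $S_k(\lambda)<b(k)$ when $0<k<n$ and $k$ is an endpoint of such an interval.

Take $I=\{1,\dots,k\}$, and let $P=MU$ be the parabolic subgroup with $U=1+\g_+$.
Put $\ol U=1+\g_-$.
Then $\pi=\Ind_P^G(\sigma)$ with $\sigma$ irreducible and generic,
and $\sigma(a)$ is a scalar $z$ with $|z|=q^{S_k(\lambda)}$.
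Choose a matching with $\gamma,\gamma'\leq1$, so that $r=\lfloor kl/2\rfloor$.
The group $J_0$ is the product of its parts in $\GL_k(F)$ and $\GL_l(F)$.
By Lemma \ref{kirillov}, there is a nonzero $(J_0,\psi_\xi)$-eigenvector $v\in\sigma$.
Choose a $(J_0,\psi_\xi^{-1})$-eigenvector $\tl v\in\tl\sigma$ with $\pair{v,\tl v}=1$.

On the open cell $P\ol U$, define $F_v(mu\ol u)=\delta_P^{1/2}(m)\sigma(m)v$, and similarly $F_{\tl v}$.
These functions are locally constant, and $F_v(j)=\psi_\xi(j)v$ for $j\in J=J_+J_0J_-$.
As $J$ is compact, there is a compact open neighborhood $C$ of $1$ in $\ol U$ such that $CJ\subset P\ol U$ and
\[
F_v(\ol uj)=\psi_\xi(j)v,\quad F_{\tl v}(\ol uj)=\psi_\xi(j)^{-1}\tl v,
\quad \ol u\in C,\ j\in J.
\]
Since $\dim\nn_-=r<kl$, we can choose a non-empty compact open subset $C'$ of $C\setminus J_-$. Put
\[
f=F_v\cdot\one_{PC'J}\in\pi,\quad \tl f=F_{\tl v}\cdot\one_{PCJ}\in\tl\pi.
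\]
The group $J$ acts on these vectors by $\psi_\xi$ and $\psi_\xi^{-1}$.
Their restrictions to $\ol U$ are $v\one_{D'}$ and $\tl v\one_D$, for non-empty compact open sets $D'$ and $D$.
We have $1\in D$. We have $1\notin D'$ because $PJ\cap\ol U=J_-$.
The coefficient $\varphi(g)=\int_{\ol U}\pair{f(\ol ug),\tl f(\ol u)}\,d\ol u$ satisfies
\[
\varphi(a^m)=z^mq^{mkl/2}\vol(a^mD'a^{-m}\cap D)
=\begin{cases}
\vol(D')\,(zq^{-kl/2})^m &\text{if } m\gg0,\\
0&\text{if } m\ll0.
\end{cases}
\]
Proposition \ref{test} now gives $S_k(\lambda)<(kl-r)/2=b(k)$. \qed

\section{Degenerate principal series}\label{sec.degenerate}
We now prove the ``only if'' part of Theorem \ref{main3}.
Suppose that $\varphi_\lambda$ is a Herz--Schur multiplier.
By (Z1), the same is true for all coefficients of
\[
\pi=|{\det}_{n_1}|^{z_1}\times\dots\times|{\det}_{n_t}|^{z_t},\quad n_1\geq\dots\geq n_t,
\]
where $\lambda$ is equivalent to $(\rho_{n_1}+z_1,\dots,\rho_{n_t}+z_t)$.
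Put $s_i=\re z_i$. Since $\varphi_\lambda$ is bounded on the center, $\sum_in_is_i=0$.

\subsection{The inequalities}
Let $\bk=(k_i)$ be a vector of integers with $0\leq k_i\leq n_i$.
We always write $l_i=n_i-k_i$, $\bl=(l_i)$, $k=\sum_ik_i$ and $l=n-k$.
The standard basis vectors are denoted by $\be_i$. Set
\[
e(\bk)=\sum_ik_is_i+\frac12\sum_ik_il_i,\quad
\gamma(\bk)=2\max\{k_1,\dots,k_t,\lceil k/2\rceil\}-k.
\]
Note that $S_k(\lambda)$ is the maximum of $e(\bk)$ over all $\bk$ with sum $k$.
Also $\gamma(\bk)\geq0$ and $\gamma(\bk)\equiv k\bmod2$.

\begin{prop}\label{ineq}
If $0<k<n$, then
\begin{equation}\tag{$\ast$}\label{ast}
e(\bk)\leq\frac{kl+\gamma(\bk)\gamma(\bl)}{4}.
\end{equation}
The inequality is strict provided that
\begin{equation}\tag{$\ast\ast$}\label{astast}
\sum_ik_il_i<\frac{kl+\gamma(\bk)\gamma(\bl)}{2}.
\end{equation}
\end{prop}
\begin{proof}
Let $Q$ be the standard parabolic subgroup from which $\pi$ is induced.
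Let $1+\uu$ be its unipotent radical, and $\ol U=1+\ol\uu$ the opposite one.
Choose $I$ with $k_i$ elements in the $i$-th block.
List $I$ in increasing order and put $c=(k+\gamma(\bk))/2$.
For $1\leq j\leq k-c$, match the $(j+c)$-th element with the $j$-th.
These lie in different blocks, since $c\geq k_i$ for all $i$.
Do the same in the complement of $I$.
We obtain a matching with $\xi\in\uu_0(\oo)$, $\gamma=\gamma(\bk)$ and $\gamma'=\gamma(\bl)$. Put
\[
d_\pm=\dim\ol\uu_\pm=\dim\uu_\mp,\quad d=d_++d_-=kl-\sum_ik_il_i,\quad
\zeta=q^{\sum_ik_iz_i-d/2}.
\]
Then \eqref{ast} says that $|\zeta|\leq q^{-r/2}$, and \eqref{astast} says that $d>r$.

\begin{description}
\item[Step 1]
For $\eta\in\uu(\oo)$, the character $\psi_\eta$ is trivial on $Q\cap K_2$.
So there is $f_\eta\in\pi$ supported on $QK_2$ and equal to $\psi_\eta$ on $K_2$.
Define $\tl f\in\tl\pi$ in the same way, using $\psi_\xi^{-1}$.
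Take $\eta=\xi+\varpi Z$ with $Z\in\uu_-(\oo)$.
We compute the pairing as an integral over $\ol U$, in the coordinates $1+\varpi^2Y$.
We have $a^{-m}Ya^m=\varpi^mY_++Y_0+\varpi^{-m}Y_-$ and $\delta_Q(a)=q^{d_--d_+}$.
With $\vol(\ol\uu(\oo))=1$, this gives
\[
\pair{\pi(a^m)f_\eta,\tl f}=(\zeta q^{d_-})^m\int\psi(\varpi^{m-1}\tr(ZY_+))\,dY,
\]
where $Y$ runs over $\ol\uu(\oo)\cap a^m\ol\uu(\oo)a^{-m}$.
For $m\geq1$, the right-hand side is $\zeta^m$.
For $m\leq0$, it vanishes if $Z\not\equiv0\bmod\varpi$.
Taking $Z=0$ and applying Proposition \ref{test}, we obtain \eqref{ast}.

\item[Step 2]
Suppose that $d>r$. The condition
\[
\tr((Z+[X,\xi])Y)=0\quad\text{for all } Y\in\nn
\]
involves only $Y\in\nn_+$. So it amounts to $r$ linear equations for $(X,Z)$
in the $d$-dimensional space $\ol\uu_-\oplus\uu_-$.
Choose an integral solution which is nonzero modulo $\varpi$.
Put $u=1+\varpi X$, $\eta=\xi+\varpi Z$ and $f=\pi(u)f_\eta$.
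By \eqref{conj}, the group $J$ acts on $f$ by $\psi_\xi$.
Let $\varphi(g)=\pair{\pi(g)f,\tl f}$.

\item[Step 3]
For $m\geq1$, the element $a^mua^{-m}=1+\varpi^{m+1}X$ fixes $\tl f$. Hence $\varphi(a^m)=\zeta^m$ by Step 1.
Now let $m\leq0$.
If $X\equiv0\bmod\varpi$, then $f$ is a multiple of $f_\eta$ and $Z\not\equiv0\bmod\varpi$.
So $\varphi(a^m)=0$ by Step 1.
Otherwise, the support $1-\varpi X+\varpi^2\ol\uu(\oo)$ of $f|_{\ol U}$
is disjoint from $a^{-m}(1+\varpi^2\ol\uu(\oo))a^m$, as one sees from the components in $\ol\uu_-$.
Again $\varphi(a^m)=0$.
\end{description}
Therefore $|\zeta|<q^{-r/2}$ by Proposition \ref{test}.
\end{proof}

\subsection{The case of a long block}
Suppose that $n_1>n/2$. If $t=1$, we are in case (b) of Theorem \ref{main3}. So let $t\geq2$.
For $\bk=\be_1$, we have $\gamma(\bk)=1$ and $\gamma(\bl)=2n_1-n-1$, and \eqref{ast} reads $s_1\leq0$.
Exchanging $\bk$ and $\bl$ gives $s_1\geq0$. Hence $s_1=0$.
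If $t=2$, then also $s_2=0$, and we are in case (c).

Let $t\geq3$, and let $\lambda'$ be the parameter formed by the blocks with $i\geq2$.
Choose any $(k_i)_{i\geq2}$ such that $k'=\sum_{i\geq2}k_i$ and $l'=\sum_{i\geq2}l_i$ are positive.
Then $\sum_{i\geq2}k_il_i<k'l'$.
Indeed, equality would force $(k_i)_{i\geq2}$ and $(l_i)_{i\geq2}$ to be supported at one and the same index.
Take $k_1=k'$. Then $\gamma(\bk)=0$ and $kl/2=k_1l_1+k'l'$, so that \eqref{astast} holds.
The strict form of \eqref{ast} becomes
\[
\sum_{i\geq2}k_is_i+\frac12\sum_{i\geq2}k_il_i<\frac{k'l'}{2}.
\]
Thus $\lambda'\in\BB_{n-n_1}$, and we are in case (b).

\subsection{The remaining cases}
Suppose that $n_1\leq n/2$.
If $t=2$, then $n_1=n_2$. For $\bk=\be_i$, condition \eqref{astast} holds, and we get $s_i<\frac12$.
This is case (d).

Finally, let $t\geq3$. We claim that $e(\bk)<b(k)$ whenever $0<k<n$, which is case (a).

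\begin{description}
\item[Case 1]
Suppose that $\gamma(\bk)\leq1$ and $\gamma(\bl)\leq1$.
Then the right-hand side of \eqref{ast} is $b(k)$, and it is enough to check \eqref{astast}.

Let $k$ be even. Then $k_i\leq k/2$ for all $i$, so that $\sum_ik_il_i\leq kl/2$.
Equality requires $k_i=k/2$ whenever $l_i>0$.
If there are two such indices, then $t=2$.
If there is only one, then $l=1$ since $\gamma(\bl)\leq1$, and $n_i=k/2+1>n/2$.
Both are excluded. The case where $l$ is even is the same.

Let $k$ and $l$ be odd. Choose $i$ with $k_i$ maximal.
Then $k_i\leq(k+1)/2$, and $k_j\leq(k-1)/2$ for $j\neq i$. Hence
\[
\sum_jk_jl_j\leq\frac{k-1}{2}\,l+l_i\leq\frac{kl+1}{2}.
\]
Equality throughout requires $k_i=(k+1)/2$ and $l_i=(l+1)/2$, which contradicts $n_i\leq n/2$.

\item[Case 2]
Suppose that $\gamma=\gamma(\bk)\geq2$, so that $2k_i-k=\gamma$ for some $i$.
Consider the quadratic polynomial
\[
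D(\bk)=e(\bk)-\frac{kl}{4}
=\sum_jk_j\left(s_j+\frac{n_j}{2}-\frac n4\right)+\frac{k^2}{4}-\frac12\sum_jk_j^2.
\]
The $i$-th coordinate of $\bk'=\bk-\gamma\be_i$ is half the sum of its coordinates.
So the cross term between $\bk'$ and $\be_i$ vanishes, and
\[
D(\bk)=D(\bk')+\gamma D(\be_i)-\frac{\gamma(\gamma-1)}{4}.
\]
We have $D(\bk')\leq0$. This is trivial if $\bk'=0$, and otherwise follows from \eqref{ast} since $\gamma(\bk')=0$.
Because $n_1\leq n/2$, Case 1 applies to $\be_i$ and gives $D(\be_i)<\frac14$.
Hence $D(\bk)<\gamma(2-\gamma)/4\leq0$, and $e(\bk)<kl/4\leq b(k)$.

\item[Case 3]
Suppose that $\gamma(\bl)\geq2$.
Replacing $(s_j)$ by $(-s_j)$ and exchanging $\bk$ with $\bl$ preserves $e(\bk)$
and the system of inequalities in Proposition \ref{ineq}. This reduces us to Case 2.
\end{description}
The ``only if'' part of Theorem \ref{main3} is proved.

\section{Construction of the degenerate multipliers}\label{sec.theta}
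It remains to prove the ``if'' part of Theorem \ref{main3}.
Multiplication by a unitary unramified character does not change the Herz--Schur norm.
In case (a), we may thus pass to $\PGL_n(F)$.
The Langlands exponent is the dominant rearrangement of $\re\lambda$, and Theorem \ref{main1} (2) applies.
In case (c), and in case (b) with $m=n$, the function $\varphi_\lambda$ is positive definite.
The other two cases are treated below.

\subsection{An integral formula}
Let $n=m+r$ with $m\geq r\geq1$.
We regard a spherical function as a kernel on pairs of lattices, by $\varphi(g\oo^n,g'\oo^n)=\varphi(g^{-1}g')$.
We write $|L|$ for the volume of a lattice, so that $|g\oo^n|=|\det g|$.
For a lattice $L\subset F^m\oplus F^r$, let $L_1=L\cap F^m$, and let $L_2$ be its projection to $F^r$.
For $A\in\Hom(F^r,F^m)$ and a lattice $\Lambda\subset F^r$, put
\[
L_A=\{v\in F^r\,|\,(Av,v)\in L\},\quad
\Phi_{L,\Lambda}(A)=
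\begin{cases}
|\Lambda|^{n/2}|L|^{-r/2}&\text{if }\Lambda\subset L_A,\\
0&\text{otherwise}.
\end{cases}
\]
The function $\Phi_{L,\Lambda}$ vanishes unless $\Lambda\subset L_2$.
In that case its support is a coset of $\Hom_\oo(\Lambda,L_1)$,
and $\|\Phi_{L,\Lambda}\|^2=[L_2:\Lambda]^{-r}$.
Let $\widehat\Phi_{L,\Lambda}$ be its unitary Fourier transform with respect to $\psi(\tr(AY))$,
a function of $Y\in\Hom(F^m,F^r)$. For $\Lambda\subset L_2$, we get
\begin{equation}\label{fourier}
|\widehat\Phi_{L,\Lambda}|^2=[L_2:\Lambda]^{-r}\,
\frac{\one_{\Hom_\oo(L_1,\Lambda)}}{\vol(\Hom_\oo(L_1,\Lambda))}.
\end{equation}

\begin{lem}\label{theta}
Let $\lambda'\in\C^r$ with $|\re\lambda_i'|<(m+1)/2$ for all $i$, and put $f=\varphi_{\lambda'}$.
There is a constant $c$ such that
\[
\varphi_{(\rho_m,\lambda')}(L,L')
=c\sum_{\Lambda,\Lambda'}f(\Lambda,\Lambda')\,(\widehat\Phi_{L',\Lambda'},\widehat\Phi_{L,\Lambda})
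\]
for all $L,L'$. The series converges absolutely.
\end{lem}
\begin{proof}
Let $P$ be the stabilizer of $0\oplus F^r$.
If $p\in P$ acts on $F^r$ by $p_r$, then $\delta_P^{1/2}(p)=|\det p_r|^{n/2}|\det p|^{-r/2}$.
We induce from $P$, using the spherical representation with parameter $\lambda'$ on $\GL_r(F)$
and the trivial character on $\GL_m(F)$.
The opposite unipotent radical consists of the maps $\ol u_A(w,v)=(w-Av,v)$, and $\ol u_AL\cap F^r=L_A$.
Integrating over it, we obtain
\[
\varphi_{(\rho_m,\lambda')}(L,L')
=c_0\,(|L||L'|)^{-r/2}\int f(L_A,L_A')\,(|L_A||L_A'|)^{n/2}\,dA.
\]
Tamagawa's identity (see \cite[Lemma 6.10]{GJ}) states that
\[
\sum_{\Lambda'\subset\Lambda_0}[\Lambda_0:\Lambda']^{-n/2}f(\Lambda,\Lambda')
=f(\Lambda,\Lambda_0)\prod_{i=1}^r\bigl(1-q^{-\lambda_i'-(m+1)/2}\bigr)^{-1}.
\]
In the first variable it holds with $-\lambda'$ in place of $\lambda'$.
Under our hypothesis both series converge, and the products are nonzero.
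Apply these identities with $\Lambda_0=L_A'$ and $\Lambda_0=L_A$, and then use the Plancherel formula.
The same computation for $\varphi_{\re\lambda'}\geq|f|$ proves absolute convergence.
\end{proof}

\subsection{Case (d)}
Let $r=m$. After a unitary twist, we have $\lambda=(\rho_m-z/2,\rho_m+z/2)$ with $x=\re z\in(-1,1)$. Put
\[
\Psi_{L,z}(Y)=(|L|\,|\det Y|)^{-z/2}\sum_\Lambda|\Lambda|^z\,\widehat\Phi_{L,\Lambda}(Y).
\]
We apply Lemma \ref{theta} with $f(\Lambda,\Lambda')=(|\Lambda'|/|\Lambda|)^z$,
and multiply by $(|L'|/|L|)^{-z/2}$. The powers of $|\det Y|$ cancel, and we get
\[
\varphi_\lambda(L,L')=c\,(\Psi_{L',z},\Psi_{L,-\ol z}).
\]
To justify this formula and to bound the Schur norm,
it suffices to bound, uniformly in $L$, the $L^2$-norm of the series of absolute values defining $\Psi_{L,z}$.

Choose bases of $L_1$ and $L_2$, and use \eqref{fourier}.
The square of this norm is then independent of $L$, and equal to
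\[
R=\int_{\M_m(\oo)}|\det Y|^{-x}\Bigl(\sum_{Y\oo^m\subset\Lambda\subset\oo^m}|\Lambda|^x\Bigr)^2dY.
\]
The series $\zeta(s)=\sum_{\Lambda\subset\oo^m}|\Lambda|^s=\prod_{i=0}^{m-1}(1-q^{i-s})^{-1}$
converges for $s>m-1$.
The integral of $|\det Y|^{-x}$ over $\Hom_\oo(\oo^m,\Lambda_0)$ is $|\Lambda_0|^{m-x}\zeta(m-x)/\zeta(m)$.
Since $|\Lambda||\Lambda'|=|\Lambda+\Lambda'||\Lambda\cap\Lambda'|$, we find
\[
R=\frac{\zeta(m-x)}{\zeta(m)}\sum_{\Lambda,\Lambda'\subset\oo^m}|\Lambda+\Lambda'|^x|\Lambda\cap\Lambda'|^m.
\]
With $\Lambda''=\Lambda+\Lambda'$, the summand is
$|\Lambda''|^{m+x}[\Lambda'':\Lambda]^{-m}[\Lambda'':\Lambda']^{-m}$.
Hence $R\leq\zeta(m-x)\zeta(m+x)\zeta(m)<\infty$. This settles case (d).

\subsection{A summability lemma}
We turn to case (b).
After a unitary twist, $\lambda=(\rho_m,\lambda')$ with $\lambda'\in\BB_r$ and $m>r\geq1$.
Put $f=\varphi_{\lambda'}$. Then Lemma \ref{theta} applies, since $|\re\lambda_i'|\leq(r-1)/2$.

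The kernel $f$ need not have finite Schur norm.
However, a generic $Y$ determines an apartment in the building of $\GL_r(F)$,
and the lattices which contribute at $Y$ tend to be close to this apartment.
On an apartment, summability modulo the center is enough to bound the Schur norm.
We first prove the estimate which makes this precise.

Let $N\subset\GL_r(F)$ be the lower triangular unipotent group.
For $d\in\Z^r$, let $\varpi^d$ be the corresponding diagonal matrix.
Every lattice $\Lambda\subset F^r$ lies in $N\varpi^d\oo^r$ for a unique $d=d(\Lambda)$.
Put $\Sc=N\oo^r$.
Almost every complete flag in $F^r$ is the translate of the standard flag by a unique $u\in N$.
For $M\in\Sc$, let $p(M)$ be the probability that $u^{-1}\oo^r=M$,
with respect to the $\GL_r(\oo)$-invariant probability measure on flags. We have
\begin{equation}\label{GK}
\sum_{M\in\Sc}p(M)^s<\infty\quad\text{for } s>\tfrac12.
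\end{equation}
Indeed, write $x\in b(x)\GL_r(\oo)$ with $b(x)$ in the upper triangular group $B$.
For $x\in N$, the number $p(x\oo^r)$ is a constant multiple of $\delta_B(b(x))$.
So \eqref{GK} is the convergence of the Gindikin--Karpelevich integral
$\int_N\delta_B(b(x))^s\,dx$; see \cite[Section 3]{C2}.

Let $\Z^{r-1}\subset\Z^r$ be the subgroup where the last coordinate vanishes, and put
\[
R(M,M')=\sum_{d\in\Z^{r-1}}|f(M,\varpi^dM')|,\quad M,M'\in\Sc.
\]

\begin{lem}\label{summable}
We have $\sum_{M,M'\in\Sc}R(M,M')\sqrt{p(M)p(M')}<\infty$.
\end{lem}
\begin{proof}
Let $\dist(\Lambda,\Lambda')$ be the difference between the largest and the smallest
exponents of the elementary divisors of the pair.
It is a metric on homothety classes of lattices, and its balls grow at most exponentially.
Since $\lambda'\in\BB_r$, (S4) gives $|f|\leq Cq^{-2\eta\dist}$ for some $\eta>0$.

An operator norm is at least the spectral radius.
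Hence $\dist(\varpi^dM',\varpi^{d'}M')\geq\max_i|d_i-d_i'|$ for $d,d'\in\Z^{r-1}$.
So a ball of radius $T$ contains at most $(4T+1)^{r-1}$ of the points $\varpi^dM'$. It follows that
\[
R(M,M')\leq C'\max_{d\in\Z^{r-1}}q^{-\eta\dist(M,\varpi^dM')}.
\]
The classes of $\varpi^dM'$, for $(d,M')\in\Z^{r-1}\times\Sc$, are distinct.
Therefore, for a large $\kappa\geq2$, the sum $\sum_{M'}R(M,M')^\kappa$ is bounded uniformly in $M$.
The same holds with $M$ and $M'$ exchanged.

Set $\theta=1/(2\kappa)$ and $s=1/(2-2\theta)>\frac12$.
Abbreviating $p=p(M)$ and $p'=p(M')$, we have
\[
R\sqrt{pp'}=(R^\kappa p^s)^\theta(R^\kappa p'^s)^\theta(p^sp'^s)^{1-2\theta}
\leq R^\kappa p^s+R^\kappa p'^s+p^sp'^s.
\]
Each of the three terms is summable by \eqref{GK}.
\end{proof}

\subsection{Case (b)}
For almost all $Y\in\Hom(F^m,F^r)$, the flag defined by the first $r$ columns of $Y$
is the translate of the standard flag by a unique $u(Y)\in N$.
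For $j\in\Z^r$ and $M\in\Sc$, define a function of $Y$ by
\[
\Theta_L^{j,M}(Y)=\widehat\Phi_{L,\Lambda}(Y),\quad\text{where }\Lambda=u(Y)\varpi^{d(L_2)+j}M.
\]

We first compute its norm. Let $\Lambda=x\varpi^d\oo^r$ with $x\in N$.
If $Y$ is uniformly distributed in $\Hom_\oo(L_1,\Lambda)$, then the law of its flag is $\GL(\Lambda)$-invariant.
So $u(Y)$ has the law of $x\varpi^du\varpi^{-d}$, with $u$ as in the definition of $p$.
The event $u(Y)^{-1}\Lambda=\varpi^dM$ thus has probability $p(M)$. By \eqref{fourier},
\[
\|\Theta_L^{j,M}\|^2=p(M)\sum_{\substack{\Lambda\subset L_2\\ d(\Lambda)=d(L_2)+j}}[L_2:\Lambda]^{-r}.
\]
The sum is empty unless $j\in\Z_{\geq0}^r$. In that case, put $|j|=\sum_ij_i$.
By the Hermite normal form, there are at most $q^{(r-1)|j|}$ terms, each equal to $q^{-r|j|}$. Hence
\begin{equation}\label{norm}
\|\Theta_L^{j,M}\|^2\leq q^{-|j|}p(M).
\end{equation}

For fixed $L$ and $Y$, the map $(j,M)\mapsto\Lambda$ is a bijection from $\Z^r\times\Sc$ onto the set of lattices in $F^r$.
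Since $f$ is invariant under $\GL_r(F)$, Lemma \ref{theta} becomes
\begin{equation}\label{final}
\varphi_\lambda(L,L')=c\sum_{j,j',M,M'}
f\bigl(M,\varpi^{d(L_2')-d(L_2)+j'-j}M'\bigr)\,(\Theta_{L'}^{j',M'},\Theta_L^{j,M}).
\end{equation}
The rearrangement is justified by the absolute bound obtained below.

Fix $j,j',M,M'$. The function $\phi(d)=f(M,\varpi^{d+j'-j}M')$ on $\Z^r$
satisfies $\phi(d+(1,\dots,1))=\omega\phi(d)$ for a constant $\omega$ with $|\omega|=1$. Therefore
\[
\phi(d'-d)=\sum_{e\in\Z^{r-1}}\phi(e)\,\omega^{d_r'-d_r}\,
\one[d'\equiv d+e\bmod\Z(1,\dots,1)].
\]
The kernel multiplying $\phi(e)$ has Schur norm $1$.
So the first factor in \eqref{final}, as a kernel in $(L,L')$, has Schur norm at most $R(M,M')$.
Together with \eqref{norm}, this gives
\[
\|\varphi_\lambda\|_\HS\leq|c|\,(1-q^{-1/2})^{-2r}\sum_{M,M'\in\Sc}R(M,M')\sqrt{p(M)p(M')}.
\]
The right-hand side is finite by Lemma \ref{summable}.
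This settles case (b), and Theorem \ref{main3} is proved. \qed

\end{document}
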